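# A 1/t lower bound for the radius of spatial analyticity of the one-dimensional Dirac–Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selberg and Tesfahun proved that the radius of spatial analyticity of solutions to the Dirac–Klein–Gordon system on the line decays no faster than $t^{-4}$. We improve this to $|t|^{-1}$, for data of any size and all masses $M,m\ge0$. For $m>0$ we first show that the squared energy-space norm grows at most linearly, although the conserved energy is indefinite. For $m=0$ we show that the powers of time in our uniform estimates cannot be improved.

## 1. Introduction

Consider the Dirac–Klein–Gordon system
$$
(-i\gamma^0\partial_t-i\gamma^1\partial_x+M)\psi=\phi\psi,\qquad(\partial_t^2-\partial_x^2+m^2)\phi=\psi^*\gamma^0\psi
$$
for $\psi:\mathbb R^{1+1}\to\mathbb C^2$ and $\phi:\mathbb R^{1+1}\to\mathbb R$, with data $(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)$. Here $M,m\ge0$ and
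$$
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Put $\psi=(u_+,u_-)^T$, $L_\pm=\partial_t\pm\partial_x$, $\mu=\phi-M$ and $\varrho=2\operatorname{Re}(\overline{u_+}u_-)$. The system becomes
$$
L_\pm u_\pm=i\mu u_\mp,\qquad L_+L_-\phi+m^2\phi=\varrho.\tag{1.1}
$$

With $D=-i\partial_x$, define
$$
\|f\|_{G^{\sigma,s}}=\|e^{\sigma|D|}\langle D\rangle^sf\|_2,\qquad G^\sigma=G^{\sigma,0},\qquad\mathcal G^\sigma=G^{\sigma,0}\times G^{\sigma,1}\times G^{\sigma,0}.
$$
For $\sigma>0$, elements of $G^{\sigma,s}$ belong to $H^\infty=\bigcap_kH^k$ and extend holomorphically to the strip $|\operatorname{Im}z|<\sigma$.

### Previous results

Lower bounds for the radius of analyticity $\sigma(t)$ of nonlinear evolutions go back to Kato and Masuda [8]. Cappiello, D'Ancona and Nicola [5] gave bounds of exponential type for semilinear symmetric hyperbolic systems.

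For (1.1), Selberg and Tesfahun [11] proved
$$
\sigma(t)\ge c\,t^{-4}\qquad\text{as }|t|\to\infty,
$$
and left open whether this rate is optimal. On $[0,T]$, with $\sigma=cT^{-4}$, their proof bounds $\|\psi\|_{G^\sigma}$ by a constant and $\|\phi\|_{G^{\sigma,1}}$ by $CT^2$.

To our knowledge $t^{-4}$ is still the best published rate for (1.1). Later work treats the two-dimensional system, where the known bound is exponential [10], and improves the rates for other equations; see for example [1, 2].

### New results

**Theorem 1.** *Let $M,m\ge0$ and $\sigma_0>0$, and let $\|(\psi_0,\phi_0,\phi_1)\|_{\mathcal G^{\sigma_0}}\le R$. There are $c,C>0$, depending only on $M,m,\sigma_0,R$, such that for every $T\ge1$ we have $(\psi,\phi,\partial_t\phi)\in C([-T,T];\mathcal G^{c/T})$ and*
$$
\|\psi(t)\|_{G^{c/T}}\le C,\qquad\|(\partial_t\phi,\partial_x\phi,m\phi)(t)\|_{G^{c/T}}\le CT^{1/2}\qquad(|t|\le T).\tag{1.2}
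$$

Since $G^{\sigma,s}\subset G^{\sigma/2,s'}$ for all $s,s'$, this gives the following improvement of the main theorem of [11], under the same hypotheses.

**Corollary.** *Let $r,s\in\mathbb R$ and $\sigma_0>0$. For data in $G^{\sigma_0,s}\times G^{\sigma_0,r}\times G^{\sigma_0,r-1}$, the solution at each time $t$ belongs to $G^{\sigma(t),s}\times G^{\sigma(t),r}\times G^{\sigma(t),r-1}$ with*
$$
\sigma(t)=\frac c{1+|t|}.
$$
*The constant $c>0$ depends only on $M,m,\sigma_0,r,s$ and the norm of the data.*

For $m>0$ the proof uses a growth bound that does not require analyticity.

**Theorem 2.** *Let $m>0$ and $M\ge0$. Every solution with $H^\infty$ data satisfies*
$$
\|\psi(t)\|_{H^{1/2}}^2+\|\phi(t)\|_{H^1}^2+\|\partial_t\phi(t)\|_2^2\le C(1+|t|),
$$
*where $C$ depends only on $M,m$ and a bound for the data in $H^{1/2}\times H^1\times L^2$.*

For $m=0$ the estimates (1.2) hold with more uniform constants, and in that form they are sharp.

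**Theorem 3.** *Let $m=0$ and $\sigma_0>0$.*

*(a) The constants in Theorem 1 can be chosen to depend only on $\sigma_0$ and a bound $R_0$ for*
$$
\|\psi_0\|_{G^{\sigma_0}}+\|\partial_x\phi_0\|_{G^{\sigma_0}}+\|\phi_1\|_{G^{\sigma_0}}.\tag{1.3}
$$
*In particular, they are independent of $M$.*

*(b) There is $R_0=R_0(\sigma_0)$ such that, for every $M\ge0$ and $T\ge6$, some data in $\mathcal G^{\sigma_0}$ with (1.3) at most $R_0$ give*
$$
\|\partial_x\psi(T)\|_2\ge T/24,\qquad\|\partial_x\phi(T)\|_2\ge T^{1/2}/4.
$$

Since $\|f\|_{G^\sigma}\ge\sigma\|\partial_xf\|_2$, the width $c/T$ in (a) cannot be replaced by any $\sigma(T)$ with $T\sigma(T)$ unbounded. Likewise $T^{1/2}$ cannot be replaced by $o(T^{1/2})$. This is optimality of the uniform estimates only: the data in (b) depend on $T$, and $\|\phi_0\|_2$ is not bounded uniformly. We do not claim that a fixed solution has complex singularities at distance comparable to $1/t$.

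### Method

As in [11], we translate the solution in the imaginary direction. Instead of iterating a local estimate, we work on the whole interval $[0,T]$ and use the fact that the flux of charge through a characteristic is bounded independently of $T$. This use of local charge conservation goes back to Delgado [7]. Related norms along characteristics appear in the work of Candy [4] and Selberg [9].

For $m=0$ this suffices. For $m>0$, the term $m^2\phi$ is a perturbation on $[0,T]$ only at frequencies much larger than $T$, and the lower frequencies need a separate argument. Our main tool is Lemma 5, a long-time estimate for the high frequencies of a Dirac field with a large complex potential. Its proof combines a normal form, in the spirit of Shatah [12], with a weighted estimate along characteristics. We apply it first to the real solution, to prove Theorem 2, and then to its complex translates.

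We use two known results.

* **(F1)** Data in $H^\infty$ give a unique global solution in $C^\infty(\mathbb R;H^\infty)$. This is global well-posedness [3, 6] with persistence of regularity; see [11, §1].
* **(F2)** If the data belong to $\mathcal G^\sigma$ with $\sigma>0$, the solution belongs to $C([0,t_0];\mathcal G^\sigma)$. For fixed $M,m,\sigma$, the time $t_0>0$ depends only on an upper bound for the $\mathcal G^\sigma$ norm of the data [11, §§6, 9].

The map $(u_+,u_-,\phi)(t)\mapsto(\overline{u_-},\overline{u_+},\phi)(-t)$ preserves (1.1), so we consider only $t\ge0$.

## 2. Norms along characteristics

Fix $T\ge1$ and $0<\tau\le T$. All space-time norms are taken on $[0,\tau]\times\mathbb R$. We call a function *regular* if it belongs to $C^\infty([0,\tau];H^\infty)$. Define
$$
\begin{aligned}
\|F\|_W&=\sup_t\|F(t)\|_2,&\|F\|_{X_\pm}&=\|F(t,a\pm t)\|_{L^2_aL^\infty_t},\\
\|F\|_{Y_\pm}&=\|F(t,a\pm t)\|_{L^2_aL^1_t},\qquad&\|F\|_{Z_\pm}&=\|F(t,a\pm t)\|_{L^\infty_aL^2_t},
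\end{aligned}
$$
where the norm in $t$ is taken first. These norms are invariant under translation in $x$. Convolution in $x$ with a kernel $k$ therefore has operator norm at most $\|k\|_1$ in each of them.

Integration along characteristics, a change of variables, and the Cauchy–Schwarz and Minkowski inequalities give
$$
\max(\|F\|_W,\|F\|_{Z_\mp})\le\|F\|_{X_\pm}\le\|F(0)\|_2+\|L_\pm F\|_{Y_\pm},\tag{2.1}
$$
$$
\|FG\|_{Y_\pm}\le T^{1/2}\|F\|_{Z_\pm}\|G\|_W,\qquad\|FG\|_{L^1}\le\|F\|_{X_\pm}\|G\|_{Y_\pm},\tag{2.2}
$$
$$
\|F\|_{Y_\pm}\le T\|F\|_W,\qquad\|F\|_{Z_\pm}\le T^{1/2}\|F\|_{L^\infty}.\tag{2.3}
$$
For the $Z_\mp$ bound in (2.1), write $a\mp t=(a\mp2t)\pm t$. All these norms are finite for regular functions.

For a spinor $w=(w_+,w_-)$ and a potential $\mu$, set
$$
\|w\|_{\mathcal D}=\|w\|_W+\|w_+\|_{Z_-}+\|w_-\|_{Z_+},
$$
$$
\|\mu\|_{\mathcal B}=\|\mu\|_{L^\infty}+\sum_\pm\big(\|\mu\|_{Z_\pm}+\|L_\pm\mu\|_W\big).
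$$
By (2.2), any two spinors $w,w'$ satisfy, for both signs,
$$
\|w_+w'_-\|_{Y_\pm}\le T^{1/2}\|w\|_{\mathcal D}\|w'\|_{\mathcal D}.\tag{2.4}
$$

In Lemmas 4 and 5, $\mu$ is any complex-valued function that is a constant plus a regular function, and $w$ is a regular solution of
$$
L_\pm w_\pm=i\mu w_\mp.\tag{2.5}
$$

**Lemma 4.** *With an absolute constant,*
$$
\|w\|_{\mathcal D}^2\lesssim\|w(0)\|_2^2+\|(\operatorname{Im}\mu)w_+w_-\|_{L^1}.
$$

*Proof.* Equation (2.5) gives
$$
\partial_t(|w_+|^2+|w_-|^2)+\partial_x(|w_+|^2-|w_-|^2)=-4(\operatorname{Im}\mu)\operatorname{Re}(\overline{w_+}w_-).
$$
Integration over $[0,t]\times\mathbb R$ bounds $\|w\|_W$. Integration over $\{x>a+t\}$ produces the boundary flux $2\int|w_-(t,a+t)|^2dt$, and integration over $\{x<a-t\}$ produces $2\int|w_+(t,a-t)|^2dt$. Each flux is at most $\|w(0)\|_2^2$ plus the $L^1$ norm of the right side. ∎

In particular, a solution of (1.1) satisfies
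$$
\|\psi(t)\|_2^2=Q:=\|\psi_0\|_2^2,\qquad\|\psi\|_{\mathcal D}\lesssim Q^{1/2}.\tag{2.6}
$$

## 3. The high-frequency estimate

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\Lambda>0$ let
$$
S=S_\Lambda=\chi(D/\Lambda),\qquad P=P_\Lambda=1-S_\Lambda.
$$
Both operators are bounded in all the norms above, uniformly in $\Lambda$.

Let $\kappa$ be the convolution kernel of $\chi(2D)$, and put $j(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\kappa$. Since $\kappa$ is Schwartz with integral $1$, the function $j$ is bounded and rapidly decreasing. Let $J$ be convolution with $j(\Lambda x)$. Then $\partial_xJ=1-\chi(2D/\Lambda)$, and
$$
\partial_xJP=P,\qquad\|JF\|\lesssim\Lambda^{-1}\|F\|,\qquad\|JF\|_{L^\infty}\lesssim\Lambda^{-1/2}\|F\|_W.\tag{3.1}
$$
The middle estimate holds in each norm of Section 2.

**Lemma 5.** *For every $\lambda\ge1$ there are $\delta_\lambda,C_\lambda>0$ with the following property. If $w$ solves (2.5) and*
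$$
\|\mu\|_{\mathcal B}\le B,\qquad B^2\le\lambda\Lambda,\qquad T\le\delta_\lambda\Lambda,
$$
*then*
$$
\|P_\Lambda w\|_{\mathcal D}\le C_\lambda\Big(\|P_\Lambda w(0)\|_2+\frac{T^{1/2}B}\Lambda\|w\|_{\mathcal D}\Big).
$$

Allowing $\lambda$ to be large is what lets us treat large charge in Section 4.

*Proof.* Implicit constants may depend on $\lambda$. Write
$$
A=\|w\|_{\mathcal D},\qquad\varepsilon=T^{1/2}BA/\Lambda,\qquad U=Pw.
$$
Note that $\|U\|_{\mathcal D}\lesssim A$.

**Step 1: commutators.** Let $\Delta_h\mu(t,x)=\mu(t,x-h)-\mu(t,x)$. Since $2\partial_x=L_+-L_-$, we have $\|\partial_x\mu\|_W\le B$. Hence
$$
\|\Delta_h\mu\|_W\le B|h|,\qquad\|\Delta_h\mu\|_{L^\infty}\le B|h|^{1/2}.\tag{3.2}
$$
If $\mathcal K$ is convolution with $k$, then
$$
[\mathcal K,\mu]f=\int k(h)\,(\Delta_h\mu)\,f(\cdot-h)\,dh.\tag{3.3}
$$
Applying $P$ to (2.5) gives
$$
L_\pm U_\pm=i\mu U_\mp+r_\pm,\qquad r_\pm=-i[S,\mu]w_\mp.
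$$
Use (3.3), the first bound in (3.2), and (2.2) with $w_\mp$ in $Z_\pm$. This yields
$$
\|r_\pm\|_{Y_\pm}\lesssim\varepsilon.\tag{3.4}
$$
Using the second bound in (3.2) instead, and $B^2\le\lambda\Lambda$, we get
$$
\|r_\pm\|_W\lesssim B\Lambda^{-1/2}A\lesssim A,\qquad\|[J,\mu]U_\pm\|_W\lesssim B\Lambda^{-3/2}A\lesssim A/\Lambda.\tag{3.5}
$$

**Step 2: normal form.** Define
$$
V_\pm=U_\pm\mp\tfrac i2\mu JU_\mp.
$$
Since $T\ge1$,
$$
\|V_\pm-U_\pm\|_W\lesssim BA/\Lambda\le\varepsilon.\tag{3.6}
$$
From $L_\pm=L_\mp\pm2\partial_x$ and (3.1),
$$
L_\pm JU_\mp=J(i\mu U_\pm+r_\mp)\pm2U_\mp.
$$
The term $i\mu U_\mp$ therefore cancels in the equation for $V_\pm$:
$$
L_\pm V_\pm=r_\pm\mp\tfrac i2(L_\pm\mu)JU_\mp\mp\tfrac i2\mu Jr_\mp\pm\tfrac12\mu J(\mu U_\pm).
$$
In the last term, commute $J$ with $\mu$ and substitute $U_\pm=V_\pm\pm\frac i2\mu JU_\mp$. We obtain
$$
L_\pm V_\pm=\pm\tfrac12\mu^2JV_\pm+F_\pm,\tag{3.7}
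$$
where
$$
\begin{aligned}
F_\pm&=r_\pm\mp\tfrac i2(L_\pm\mu)JU_\mp+\mu H_\pm,\\
H_\pm&=\mp\tfrac i2Jr_\mp\pm\tfrac12[J,\mu]U_\pm+\tfrac i4\mu J(\mu JU_\mp).
\end{aligned}
$$
By (3.1), (3.5) and $\|\mu\|_{L^\infty}^2\le\lambda\Lambda$, we have $\|H_\pm\|_W\lesssim A/\Lambda$. Thus (2.2) and (3.4) give
$$
\|F_\pm\|_{Y_\pm}\lesssim\varepsilon+T^{1/2}\|JU_\mp\|_{Z_\pm}\|L_\pm\mu\|_W+T^{1/2}\|\mu\|_{Z_\pm}\|H_\pm\|_W\lesssim\varepsilon.\tag{3.8}
$$

**Step 3: a weighted estimate.** The term $\mu^2JV_\pm$ is nonlocal and need not be small. Fix a sign, and let $\tilde V,\tilde F,\tilde\mu$ denote $V_\pm,F_\pm,\mu$ evaluated at $(t,a\pm t)$. Then (3.7) reads
$$
\partial_t\tilde V=\pm\tfrac12\tilde\mu^2J\tilde V+\tilde F,
$$
with $J$ acting in the variable $a$. Set
$$
\Theta(t,a)=\Lambda^{-1}\int_0^t|\tilde\mu(s,a)|^2ds\in[0,\lambda].
$$
The norm $\|\tilde\mu(\cdot,a)\|_{L^2(0,t)}$ is at most $B$. By (3.2), it changes by at most $B(T|h|)^{1/2}$ when $a$ is replaced by $a-h$. So if $T\le\delta\Lambda$, then
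$$
|\Theta(t,a-h)-\Theta(t,a)|\le\lambda\min\{1,2(\delta\Lambda|h|)^{1/2}\}.\tag{3.9}
$$

Let $K=2\|j\|_1$ and
$$
\omega(x)=|j(x)|\exp\big(K\lambda\min\{1,2(\delta|x|)^{1/2}\}\big).
$$
By dominated convergence, $\|\omega\|_1\to\|j\|_1$ as $\delta\to0$. Choose $\delta=\delta_\lambda$ so that $\|\omega\|_1\le K$, and put $\omega_\Lambda(x)=\Lambda\omega(\Lambda x)$.

Define
$$
z(a)=\sup_{0\le t\le\tau}e^{-K\Theta(t,a)}|\tilde V(t,a)|.
$$
This function is in $L^2$, because $V_\pm$ is regular. By (3.9),
$$
|J\tilde V(s,a)|\le\Lambda^{-1}e^{K\Theta(s,a)}(\omega_\Lambda*z)(a).
$$
Since $\partial_s\Theta=\Lambda^{-1}|\tilde\mu|^2$, it follows that
$$
\frac12\int_0^t|\tilde\mu|^2|J\tilde V|\,ds\le\frac{e^{K\Theta(t,a)}}{2K}(\omega_\Lambda*z)(a).
$$
Integrating the equation for $\tilde V$ now gives
$$
z(a)\le|\tilde V(0,a)|+\int_0^\tau|\tilde F(s,a)|\,ds+\frac1{2K}(\omega_\Lambda*z)(a).
$$
The last term has $L^2$ norm at most $\frac12\|z\|_2$ and can be absorbed. With (3.6) and (3.8), we conclude that
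$$
\|V_\pm\|_{X_\pm}\le e^{K\lambda}\|z\|_2\lesssim\|U(0)\|_2+\varepsilon.\tag{3.10}
$$

**Step 4: return to $U$.** By (2.1), (3.6) and (3.10), $\|U\|_W\lesssim\|U(0)\|_2+\varepsilon$. By (2.1) and (3.1),
$$
\|U_\pm\|_{Z_\mp}\le\|V_\pm\|_{X_\pm}+\|\mu\|_{Z_\mp}\|JU_\mp\|_{L^\infty}\lesssim\|V_\pm\|_{X_\pm}+B\Lambda^{-1/2}\|U\|_W.
$$
The right side is $\lesssim\|U(0)\|_2+\varepsilon$. ∎

## 4. Proof of Theorem 2

Let $m>0$ and $\tau=T\ge1$, and consider a solution of (1.1) with $H^\infty$ data. Constants in this section have the dependence stated in Theorem 2. Write $\|f\|_{\dot H^{1/2}}=\||D|^{1/2}f\|_2$ and
$$
E(t)=\int\big((\partial_t\phi)^2+(\partial_x\phi)^2+m^2\phi^2\big)dx,\qquad N=T+\sup_{0\le t\le T}\|\psi(t)\|_{\dot H^{1/2}}^2.
$$
By (F1), $N$ is finite.

**Lemma 6.** *We have $\sup_{0\le t\le T}E(t)+\|\mu\|_{\mathcal B}^2\le C_1N$.*

*Proof.* We first derive the local conservation law for energy and momentum. Let $k_\pm=\pm\operatorname{Im}(\overline{u_\pm}\,\partial_xu_\pm)$. From (1.1),
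$$
\begin{aligned}
\partial_t\varrho&=2\operatorname{Re}(\overline{u_+}\partial_xu_--\overline{u_-}\partial_xu_+),\\
2L_\pm k_\pm&=\mu\,\partial_t\varrho\pm\varrho\,\partial_x\mu=\partial_t(\mu\varrho)-\varrho L_\mp\phi,\\
L_\pm\big[(L_\mp\phi)^2\big]&=2\varrho L_\mp\phi-L_\mp(m^2\phi^2).
\end{aligned}
$$
Consequently the densities
$$
e_\pm=(L_\mp\phi)^2+m^2\phi^2+4k_\pm-2\mu\varrho
$$
satisfy
$$
L_\pm e_\pm=\pm2\partial_x(m^2\phi^2-\mu\varrho).\tag{4.1}
$$

In particular, $\frac12\int(e_++e_-)\,dx=E+2\int(k_++k_--\mu\varrho)\,dx$ is conserved. We have $|\int k_\pm\,dx|\le N$ and
$$
\int|\mu\varrho|\,dx\le(\|\phi(t)\|_\infty+M)Q\lesssim1+E^{1/2}.
$$
Thus $E\lesssim N+E^{1/2}$, so $E\lesssim N$. This also bounds $\|\mu\|_{L^\infty}^2$ and $\|L_\pm\mu\|_W^2$ by $CN$. Since $\|M\|_{Z_\pm}^2=M^2T$, it remains to show that $\|\phi\|_{Z_\pm}^2\lesssim N$.

Fix a sign and $a\in\mathbb R$. Let $\theta(x)=\min\{1,\max\{0,x\}\}$ and
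$$
\zeta(t,x)=\theta\big(N(x-a\mp t)\big),\qquad\Omega=\{0\le t\le T,\ 0\le x-a\mp t\le1/N\}.
$$
Multiplication by $\theta$ is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. Rescaling gives
$$
\|\zeta(t)f\|_{\dot H^{1/2}}\lesssim\|f\|_{\dot H^{1/2}}+N^{1/2}\|f\|_2.
$$
Therefore $|\int\zeta k_\pm\,dx|\le\|\zeta u_\pm\|_{\dot H^{1/2}}\|u_\pm\|_{\dot H^{1/2}}\lesssim N$, and so $|\int\zeta e_\pm\,dx|\lesssim N$ at each time. Multiply (4.1) by $\zeta$ and integrate. Since $L_\pm\zeta=0$ and $\partial_x\zeta=N\mathbf 1_\Omega$, we obtain
$$
m^2N\iint_\Omega\phi^2\lesssim N+N\iint_\Omega|\mu\varrho|.\tag{4.2}
$$

Let $b(t)=\phi(t,a\pm t)$ and $\beta=\|b\|_{L^2(0,T)}$. On $\Omega$ we have $|\phi-b|\le(E/N)^{1/2}\lesssim1$. By (2.6),
$$
\iint_\Omega\mu^2|u_\pm|^2\lesssim\beta^2+T,\qquad N\iint_\Omega|u_\mp|^2\le\|u_\mp\|_{Z_\pm}^2\lesssim1.
$$
By Cauchy–Schwarz, the last term of (4.2) is $\lesssim N^{1/2}(\beta^2+T)^{1/2}$. Using $T\le N$, we find
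$$
\beta^2\lesssim T+N\iint_\Omega\phi^2\lesssim N+N^{1/2}\beta.
$$
Hence $\beta^2\lesssim N$, uniformly in $a$. ∎

We now show that $N\lesssim T$. Put
$$
\eta=\frac1{4(1+Q)},\qquad\lambda=\max\{1,C_1/\eta\}.
$$
If $T>\delta_\lambda\eta N$, there is nothing to prove. Otherwise Lemma 5 applies to $\psi$, with $B^2=C_1N$, for every $\Lambda\ge\eta N$. Together with (2.6), it gives
$$
\|P_\Lambda\psi(t)\|_2^2\lesssim\|P_\Lambda\psi_0\|_2^2+TN\Lambda^{-2}\qquad(0\le t\le T,\ \Lambda\ge\eta N).
$$
The integral $\int_0^\infty(1-\chi(\xi/\Lambda))^2d\Lambda$ lies between $|\xi|/2$ and $|\xi|$. Hence
$$
\tfrac12\|f\|_{\dot H^{1/2}}^2\le\int_0^\infty\|P_\Lambda f\|_2^2\,d\Lambda\le\|f\|_{\dot H^{1/2}}^2.
$$
Split this integral at $\Lambda=\eta N$, and use $\|P_\Lambda\psi(t)\|_2^2\le Q$ on the lower part. Then
$$
\|\psi(t)\|_{\dot H^{1/2}}^2\le2\eta NQ+C\big(\|\psi_0\|_{\dot H^{1/2}}^2+T/\eta\big)\le\tfrac12N+C'T.
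$$
Taking the supremum in $t$ gives $N\lesssim T$. By Lemma 6, this proves Theorem 2. ∎

Since $\|M\|_{\mathcal B}\le3MT^{1/2}$, we have also proved
$$
\|\phi\|_{\mathcal B}+\|\phi\|_W\lesssim T^{1/2}\qquad(m>0).\tag{4.3}
$$

## 5. Proof of Theorems 1 and 3(a)

Fix $T\ge1$ and let $\sigma=c/T$, where $0<c\le\min\{1,\sigma_0\}$ will be chosen below. All other constants in this section are independent of $c,T,\tau$, and have the dependence stated in the theorems.

Suppose that $(\psi,\phi,\partial_t\phi)\in C([0,\tau];\mathcal G^\sigma)$ for some $0<\tau\le T$. For $|y|<\sigma$, write
$$
f_y(x)=f(x+iy)=e^{-yD}f(x).
$$
We will prove the a priori bounds
$$
\|\psi_y\|_W\lesssim1,\qquad\sum_\pm\|L_\pm\phi_y\|_W+m\|\phi_y\|_W\lesssim T^{1/2}\qquad(|y|<\sigma).\tag{5.1}
$$

The functions $\psi_y,\phi_y,\partial_t\phi_y$ belong to $C([0,\tau];H^\infty)$ and depend smoothly on $y$ in that space. Analytic continuation of (1.1) shows that $\psi_y$ solves (2.5) with potential $\mu_y=\phi_y-M$, and that
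$$
L_+L_-\phi_y+m^2\phi_y=\varrho_y=\overline{(u_+)_{-y}}\,(u_-)_y+\overline{(u_-)_{-y}}\,(u_+)_y.\tag{5.2}
$$
These equations also show that $\psi_y$ and $\phi_y$ are regular. At time zero, $\|\psi_y(0)\|_2+\|L_\pm\phi_y(0)\|_2$ is bounded by an absolute multiple of (1.3).

Set
$$
A=A(y)=\sup_{|y'|\le|y|}\|\psi_{y'}\|_{\mathcal D}.
$$
This function is continuous in $y$, because the $C([0,\tau];H^1)$ norm controls the $\mathcal D$ norm. By (2.6), $A(0)\lesssim1$. By (2.4),
$$
\|\varrho_y\|_{Y_\pm}\le2T^{1/2}A^2.\tag{5.3}
$$

In each of the two cases below we find a constant $C_*\ge\max\{1,A(0)\}$ such that, for $c$ small enough,
$$
A(y)\le3C_*\quad\Longrightarrow\quad A(y)\le2C_*.\tag{5.4}
$$
Continuity in $y$ then gives $A(y)\le2C_*$ for all $|y|<\sigma$.

### The case $m=0$

By (2.1), (5.2) and (5.3),
$$
\|L_\mp\phi_y\|_{X_\pm}\lesssim T^{1/2}(1+A^2).\tag{5.5}
$$
Since $\phi$ is real,
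$$
\operatorname{Im}\mu_y=\frac{\phi_y-\phi_{-y}}{2i}=\frac12\int_{-y}^y\partial_x\phi_{y'}\,dy'=\frac14\int_{-y}^y(L_+-L_-)\phi_{y'}\,dy'.
$$
Write $w=\psi_y$. By (2.2), (2.4) and (5.5),
$$
\|(\operatorname{Im}\mu_y)w_+w_-\|_{L^1}\le\sigma\sup_{|y'|\le|y|}\sum_\pm\|L_\mp\phi_{y'}\|_{X_\pm}\|w_+w_-\|_{Y_\pm}\lesssim\sigma T(1+A^2)A^2.
$$
Apply Lemma 4 at every height $y'$ with $|y'|\le|y|$. Since $\sigma T=c$, for a suitable $C_*$ we get
$$
A^2\le C_*^2+C_*c\,(1+A^2)A^2.
$$
This proves (5.4) for small $c$. Then (5.1) follows from (5.5) and (2.1). All constants here depend only on $\sigma_0$ and $R_0$, as Theorem 3(a) requires.

### The case $m>0$

Use the operators $S,P,J$ with $\Lambda=1/\sigma=T/c$.

*Low frequencies.* The operator $f\mapsto Sf_y$ has symbol $e^{-y\xi}\chi(\xi/\Lambda)$. Since $|y|\Lambda\le1$, rescaling shows that its kernel is bounded in $L^1$ by an absolute constant. The bounds (2.6) and (4.3) for the real solution therefore give
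$$
\|S\psi_y\|_{\mathcal D}\lesssim1,\qquad\|S\phi_y\|_{\mathcal B}+\|S\phi_y\|_W\lesssim T^{1/2}.\tag{5.6}
$$

*High frequencies of $\phi$.* Let $\Phi=P\phi_y$ and $\Xi=\sum_\pm\|L_\mp\Phi\|_{X_\pm}$. We have $\Phi=J\partial_x\Phi$ and $\|\partial_x\Phi\|_W\le\Xi$. Hence (3.1) and (2.3) give
$$
\|\Phi\|_W\lesssim\Lambda^{-1}\Xi,\qquad\|\Phi\|_{L^\infty}\lesssim\Lambda^{-1/2}\Xi,\qquad\|\Phi\|_{Z_\pm}\lesssim c^{1/2}\Xi.\tag{5.7}
$$
Apply (2.1) to the equation $L_\pm(L_\mp\Phi)=P\varrho_y-m^2\Phi$. By (5.3), (2.3) and (5.7),
$$
\Xi\lesssim1+T^{1/2}A^2+T\|\Phi\|_W\lesssim1+T^{1/2}A^2+c\,\Xi.
$$
For small $c$ the last term is absorbed. Combining this with (5.6) and (5.7), we obtain
$$
\|\mu_y\|_{\mathcal B}+\|\phi_y\|_W\le B:=C_2T^{1/2}(1+A^2).\tag{5.8}
$$

*High frequencies of $\psi$.* Lemma 5 applies to $\psi_y$ with $\lambda=1$, provided that
$$
c\le\delta_1,\qquad c\,C_2^2(1+A^2)^2\le1.\tag{5.9}
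$$
Here $T^{1/2}B/\Lambda=C_2c(1+A^2)$. Add the low-frequency bound (5.6) and take the supremum over heights $|y'|\le|y|$. This gives a constant $C_*$ such that, whenever (5.9) holds,
$$
A\le C_*+C_*c\,(1+A^2)A.
$$
Choose $c$ so small that $A\le3C_*$ implies both (5.9) and $c(1+A^2)A\le1$. This proves (5.4). Then (5.1) follows from (5.8).

### Continuation

We have $e^{2|y||\xi|}\le e^{2y\xi}+e^{-2y\xi}$. Letting $y\uparrow\sigma$ in (5.1) and using monotone convergence, we obtain (1.2) on $[0,\tau]$.

For all $m\ge0$ we also have
$$
\|\phi(t)\|_{G^\sigma}\le\|\phi_0\|_{G^{\sigma_0}}+\int_0^t\|\partial_t\phi(s)\|_{G^\sigma}\,ds.
$$
Thus the $\mathcal G^\sigma$ norm of the solution on $[0,\tau]$ has a bound independent of $\tau\le T$. By (F2), the assumption made at the start of this section holds for some $\tau>0$. By (F2) again, it extends in steps of a fixed length until $\tau=T$. This proves Theorems 1 and 3(a). ∎

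## 6. Proof of Theorem 3(b)

Let $m=0$, fix $T\ge6$, and set
$$
g(x)=\pi^{-1/4}e^{-x^2/2},\qquad\psi_0=2^{-1/2}(g,g)^T.
$$
Then $\|\psi_0\|_2=1$. We first take the Dirac mass very large. We then reproduce the effect of that mass with a slowly varying $\phi_0$.

**Step 1: large mass.** Let $(\psi^n,\phi^n)$ be the solution with Dirac mass $n$ and data $(\psi_0,0,0)$. By Theorem 3(a), the functions $\psi^n$ and $\partial_t\phi^n$, and hence $\phi^n$, are bounded in $C([0,T];H^k)$ for every $k$, uniformly in $n$. Define $\Gamma^n=\int_0^t\phi^n\,ds$ and
$$
p^n=e^{i(nt-\Gamma^n)}\frac{u^n_++u^n_-}{\sqrt2},\qquad q^n=e^{-i(nt-\Gamma^n)}\frac{u^n_+-u^n_-}{\sqrt2}.
$$
Then $\varrho^n=|p^n|^2-|q^n|^2$ and $(p^n,q^n)(0)=(g,0)$. Equation (1.1) gives
$$
\partial_tp^n=-e^{2int}\,e^{-i\Gamma^n}\partial_x(e^{-i\Gamma^n}q^n),\qquad\partial_tq^n=-e^{-2int}\,e^{i\Gamma^n}\partial_x(e^{i\Gamma^n}p^n).
$$
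It follows that $p^n,q^n$ are bounded in $C^1([0,T];H^k)$ for every $k$. The factors multiplying $e^{\pm2int}$ are therefore bounded in $C^1([0,T];L^2)$. One integration by parts in time gives
$$
\sup_{0\le t\le T}\big(\|p^n(t)-g\|_2+\|q^n(t)\|_2\big)=O_T(1/n).
$$
Thus $\varrho^n\to g^2$ in $C([0,T];L^1)$. By d'Alembert's formula, $\phi^n$ converges uniformly on $[0,T]\times\mathbb R$ to
$$
\phi^\infty(t,x)=\frac12\int_0^t\int_{x-s}^{x+s}g(x')^2\,dx'\,ds.
$$
With $\Gamma^\infty=\int_0^t\phi^\infty ds$, we conclude that $e^{inT}\psi^n(T)\to e^{i\Gamma^\infty(T)}\psi_0$ in $L^2$.

The limit satisfies
$$
\partial_x\phi^\infty(t,x)=\frac12\Big(\int_x^{x+t}g^2-\int_{x-t}^xg^2\Big).
$$
This is nonpositive for $x\ge0$. For $1\le x\le t-1$ it is at most
$$
\frac12\Big(\int_1^\infty g^2-\int_{-1}^1g^2\Big)<-\frac13.
$$
In particular, $\partial_x\Gamma^\infty(T,x)\le-(T-3)/3\le-T/6$ for $1\le x\le2$. Since $\|g\|_{L^2(1,2)}>1/4$, we obtain
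$$
\|\partial_x(e^{i\Gamma^\infty(T)}\psi_0)\|_2\ge\|g\,\partial_x\Gamma^\infty(T)\|_2>\frac T{24},\qquad\|\partial_x\phi^\infty(T)\|_2\ge\frac{\sqrt{T-2}}3>\frac{\sqrt T}4.
$$
The functional $f\mapsto\|\partial_xf\|_2$ is lower semicontinuous under convergence in distributions. We may therefore fix $n$ such that
$$
\|\partial_x\psi^n(T)\|_2>T/24,\qquad\|\partial_x\phi^n(T)\|_2>T^{1/2}/4.\tag{6.1}
$$

**Step 2: the prescribed mass $M$.** For $\ell\ge1$, let $(\psi^{(\ell)},\phi^{(\ell)})$ be the solution with Dirac mass $M$ and data
$$
\big(\psi_0,\ (M-n)e^{-x^2/\ell^2},\ 0\big).
$$
We have $\|\partial_xe^{-x^2/\ell^2}\|_{G^{\sigma_0}}=O(\ell^{-1/2})$. So for large $\ell$, the quantity (1.3) is at most $R_0:=\|g\|_{G^{\sigma_0}}+1$.

Write $\phi^{(\ell)}=f^{(\ell)}+v^{(\ell)}$, where $f^{(\ell)}$ is the free wave with the same data as $\phi^{(\ell)}$. As $\ell\to\infty$, $f^{(\ell)}\to M-n$ pointwise and boundedly.

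Let $d(t)=\|\psi^{(\ell)}(t)-\psi^n(t)\|_2$. Both spinors have charge $1$, so the two sources differ by at most $2d(t)$ in $L^1$. D'Alembert's formula gives
$$
\|v^{(\ell)}(t)-\phi^n(t)\|_\infty\le\int_0^td(s)\,ds.
$$
The potentials are real, so the $L^2$ estimate for the difference of the Dirac equations gives
$$
d(t)\le\int_0^T\|(f^{(\ell)}-M+n)\psi^n\|_2\,ds+\int_0^t\|v^{(\ell)}-\phi^n\|_\infty\,ds.
$$
The first integral tends to zero by dominated convergence. By Gronwall's inequality, $\psi^{(\ell)}(T)\to\psi^n(T)$ in $L^2$, and $\phi^{(\ell)}(T)\to\phi^n(T)+M-n$ in distributions. By lower semicontinuity, the inequalities (6.1) hold for $(\psi^{(\ell)},\phi^{(\ell)})$ when $\ell$ is large. ∎
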